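\documentclass[english,11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\hf}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Oscillation of the integral of the cube of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z(t)$ be Hardy's function and $F_k(T):=\int_0^TZ(t)^k\,dt$. Korolev and Jutila showed that the exact order of $F_1(T)$ is $T^{1/4}$. Ivi\'c raised the question of the size of $F_3(T)$, for which no lower bound by a positive power of $T$ seems to be known. We prove two unconditional results in this direction.

First, $F_3(T)=\Omega(T^{1/4}\log^3T)$. In fact, for every large $T$ the function $F_3$ changes by at least a constant times $T^{1/4}\log^3T$ over some subinterval of $[T,2T]$ of length $T^{1/3}$. Second, for $10\le H\le T^{1/3}$ the mean square of the increments of $F_3$ over intervals of length $H$ is $\gg H\log^6T$.

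Both results come from integrating $Z^3$ against a local average of $Z$. This integral is evaluated by means of Kuznetsov's formula and a subconvexity bound.
\end{abstract}

\section{Introduction}

The subject of this paper is the cancellation between the positive and the negative values of Hardy's function. Write the functional equation of the Riemann zeta function as $\zeta(s)=\chi(s)\zeta(1-s)$, and let $\vt$ be the continuous real function with $\vt(0)=0$ and $e^{2i\vt(t)}=\chi(\hf-it)$. Then \emph{Hardy's function}
$$
Z(t):=e^{i\vt(t)}\zeta(\hf+it)\qquad(t\in\RR)
$$
is real valued, and $|Z(t)|=|\zeta(\hf+it)|$. We put
\begin{equation}\label{eq:Fk}
F_k(T):=\int_0^TZ(t)^k\,dt .
\end{equation}

For even $k$ these are the usual moments of the zeta function. For $k=2$ and $k=4$ asymptotic formulae are known, together with oscillation results for their remainder terms. The remainder is $\Omega(T^{1/4})$ for $k=2$ by a theorem of Good \cite{Good}, and $\Omega(T^{1/2})$ for $k=4$ by a theorem of Ivi\'c and Motohashi, see \cite{Mot}.

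For odd $k$ the integrand changes sign. That $F_1(T)$ is much smaller than $\int_0^T|Z(t)|\,dt$ is the basis of a classical proof of Hardy's theorem on the zeros on the critical line. Ivi\'c \cite{Iv1} proved $F_1(T)\ll T^{1/4+\ve}$, and Korolev \cite{Kor} and Jutila \cite{Ju1} found the exact order:
$$
F_1(T)=O(T^{1/4}),\qquad F_1(T)=\Omega_\pm(T^{1/4}).
$$
Their work, refined in \cite{Ju2}, also describes the graph. The function $T^{-1/4}F_1(T)$ is close to a step function, with steps at the points $T=2\pi(n\pm\frac14)^2$.

Much less is known in the next case, $k=3$. Ivi\'c \cite{Iv2,IvBook} posed the problem of the order of $F_3(T)$. He expressed $F_3$ by an exponential sum with the ternary divisor function, up to an error $O(T^{3/4+\ve})$, and suggested that $F_3(T)\ll T^{3/4+\ve}$ may be true. The bound $\int_0^T|Z(t)|^3dt\ll T\log^{9/4}T$ of Bettin, Chandee and Radziwi\l\l\ \cite{BCR} uses no cancellation. In the opposite direction one can appeal to large values of the zeta function, such as those of Bondarenko and Seip \cite{BS}, but these are only of size $T^{o(1)}$. To our knowledge, even the estimate $F_3(T)\ll_\ve T^\ve$ has not been disproved.

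We show that $F_3$ oscillates by a power of $T$, and more strongly than $F_1$.

\begin{theorem}\label{th:omega}
There is a constant $c_1>0$ such that for every sufficiently large $T$ there is an interval $[t,t+T^{1/3}]\subset[T,2T]$ with
$$
\left|\int_t^{t+T^{1/3}}Z(u)^3\,du\right|\ge c_1T^{1/4}\log^3T .
$$
In particular, $F_3(T)=\Omega(T^{1/4}\log^3T)$.
\end{theorem}

\begin{theorem}\label{th:variance}
There is a constant $c_2>0$ such that for every sufficiently large $T$ and all $10\le H\le T^{1/3}$ we have
$$
\int_T^{2T}\big(F_3(t+H)-F_3(t)\big)^2\,dt\ge c_2\,HT\log^6T .
$$
\end{theorem}

The oscillation in Theorem \ref{th:omega} is local, so it survives the subtraction of any main term with derivative $O(T^{-1/12})$. The theorem does not determine the order of $F_3$. It leaves a gap between the exponents $1/4$ and $3/4$, and it does not specify the sign.

Bounding a moment from below through a mixed moment is a familiar device, see e.g.\ Rudnick and Soundararajan \cite{RS}. Our mixed moment is an average of shifted fourth moments of $Z$. Its treatment follows the use of Kloosterman sums by Deshouillers and Iwaniec \cite{DI}, and the triple products of Hecke series that appear are those of Motohashi's formula \cite{Mot}. The concentration of our test function on a thin set is the phenomenon behind the steps found by Korolev and Jutila.

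\section{Some auxiliary lemmas}\label{sec:aux}

We write $e(x):=e^{2\pi ix}$. As usual, $\tau(n)$ is the number of divisors of $n$, $\gamma$ is Euler's constant, $S(n,j;c)$ is the Kloosterman sum, and $\|x\|$ is the distance from $x$ to the nearest integer. The letter $\ve$ denotes an arbitrarily small positive constant, which may change from line to line. The parameter $T$ is large, and
$$
X:=\sqrt{T/2\pi},\qquad X_t:=\sqrt{t/2\pi}.
$$
A quantity is \emph{negligible} if it is $O_B(T^{-B})$ for every $B$. \emph{Dyadic} numbers are $1,2,4,\dots$. We fix a smooth $\eta$, supported in $[\hf,2]$, with $\sum_{N\ \rm dyadic}\eta(x/N)=1$ for $x\ge1$.

\begin{definition}
A family of smooth functions on $(0,\infty)^r$ is \emph{tame} if its members are supported in a common compact set and each partial derivative is bounded uniformly over the family.
\end{definition}

Implied constants in statements about tame functions depend on the family, but not on the member.

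Stirling's formula gives $\vt(t)=t\log X_t-t/2-\pi/8+O(1/t)$, and this may be differentiated. Hence
\begin{equation}\label{eq:taylor}
e^{i\vt(t+u)}=e^{i\vt(t)}X_t^{iu}\Big(1+\frac{iu^2}{4t}+O(T^{-1/2})\Big)\qquad(T\le t\le2T,\ |u|\le T^{1/3+\ve}).
\end{equation}

\begin{lemma}\label{l:mean}
For any interval $I$ and any complex numbers $a_n$,
\begin{equation}\label{eq:mvt}
\int_I\Big|\sum_{n\le N}a_nn^{it}\Big|^2dt\ll(|I|+N)\sum_{n\le N}|a_n|^2 .
\end{equation}
With $P(t):=\sum_{n\le3X}n^{-1/2+it}$ we have, uniformly for $u\in\RR$,
\begin{equation}\label{eq:fourth}
\int_0^{3T}|P(t+u)|^4dt\ll T^{1+\ve},\qquad\int_0^{3T}Z(t)^4dt\ll T^{1+\ve}.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:afe}
There is a smooth function $V\ge0$ on $(0,\infty)$, with $V(y)=1$ for $y\le\hf$ and $V(y)=0$ for $y\ge2$, such that for $T/2\le t\le3T$
\begin{equation}\label{eq:afe}
Z(t)=2\Re\Big(e^{-i\vt(t)}\sum_{c\ge1}c^{-1/2+it}V(c/X_t)\Big)+O(T^{-1/2}).
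\end{equation}
In the same range,
\begin{equation}\label{eq:long}
\zeta(\hf+it)=\sum_{d\le T}d^{-1/2-it}+O(T^{-1/2}).
\end{equation}
\end{lemma}

For \eqref{eq:mvt} see \cite[Theorem 9.1]{IK}; applied to $P^2$ it gives the first bound in \eqref{eq:fourth}. The second bound and \eqref{eq:long} are in \cite[Chapter VII and Theorem 4.11]{Tit}. Formula \eqref{eq:afe} is the smoothed approximate functional equation of \cite[Chapter 4]{IvBook}, with a weakened error term.

\begin{lemma}\label{l:stat}
Let $\varphi$ be tame and supported in $[\frac54,\frac74]$. Then
$$
\int_0^\infty e(-x)\varphi(x/X^2)x^{-1/2+it}dx=e^{2i\vt(t)}\varphi(t/T)+O(1/T)\qquad(T/2\le t\le3T).
$$
For real $t\notin[1.1T,1.9T]$ the integral is $O_B((T+|t|)^{-B})$ for every $B$.
\end{lemma}

\begin{proof}
The integral equals $X^{1+2it}\int\varphi(y)y^{-1/2}e^{i(t\log y-Ty)}dy$. The phase is stationary only at $y=t/T$, where its second derivative is $-T^2/t$. The stationary phase formula \cite[Theorem 7.7.5]{Hor} gives $\varphi(t/T)e^{i(2t\log X_t-t-\pi/4)}+O(XT^{-3/2})$, which proves the first assertion. In the second case $|t/y-T|\gg T+|t|$ on the support of $\varphi$, and we integrate by parts repeatedly.
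\end{proof}

The next lemma contains the functional equations of the Estermann zeta function \cite[Lemma 1.1]{JuBook} and of the Hurwitz zeta function \cite[\S2.17]{Tit}. A bar denotes the inverse modulo $c$.

\begin{lemma}\label{l:fe}
There are functions $G_\pm$, $G^*_\pm$, holomorphic for $\sigma=\Re s<1$ and satisfying there, locally uniformly in $\sigma$,
\begin{equation}\label{eq:G}
G_\pm(s)\ll(1+|s|)^{1-2\sigma},\qquad G^*_\pm(s)\ll(1+|s|)^{1/2-\sigma},
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] For $(d,c)=1$ the series $\sum_m\tau(m)e(-md/c)m^{-s}$ continues meromorphically to $\CC$. Its only pole is at $s=1$, with principal part $c^{-1}(s-1)^{-2}+2c^{-1}(\gamma-\log c)(s-1)^{-1}$. For $\sigma<0$ it equals
$$
c^{1-2s}\sum_\pm G_\pm(s)\sum_{n\ge1}\tau(n)e(\pm n\bar d/c)\,n^{s-1}.
$$
\item[(ii)] For any integer $n$ the series $\sum_{(d,c)=1}e(n\bar d/c)d^{-s}$ continues meromorphically to $\CC$. It has at most a simple pole, at $s=1$, with residue $S(n,0;c)/c$. For $\sigma<0$ it equals
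$$
c^{-s}\sum_\pm G^*_\pm(s)\sum_{j\ge1}S(n,\pm j;c)\,j^{s-1}.
$$
\end{itemize}
Both functions grow at most polynomially in vertical strips.
\end{lemma}

\section{Auxiliary results on sums of Kloosterman sums}\label{sec:kloost}

\subsection{Facts from the spectral theory of the modular group}

Let $\varpi$ run over the spectrum of ${\rm SL}_2(\mathbb Z)$: the Hecke--Maass cusp forms, the holomorphic Hecke cusp forms and the Eisenstein series. Put $\nu_\varpi:=\ell-1$ for a holomorphic form of weight $\ell$. In the other two cases put $\nu_\varpi:=2i\kappa$, where $\frac14+\kappa^2$ is the Laplace eigenvalue; here $\kappa$ is always real.

Let $\lambda_\varpi(n)$ be the normalized Hecke eigenvalues and $L_\varpi(s):=\sum\lambda_\varpi(n)n^{-s}$. For cusp forms $L_\varpi$ is entire, and for Eisenstein series $L_\varpi(s)=\zeta(s+i\kappa)\zeta(s-i\kappa)$. The Hecke relations give
\begin{equation}\label{eq:hecke}
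\tau(n)\lambda_\varpi(n)=\sum_{l^2ab=n}\mu(l)\lambda_\varpi(a)\lambda_\varpi(b).
\end{equation}

Kuznetsov's formula (\cite[Theorem 1]{DI}, \cite[Chapter 2]{Mot}) states that for $n,j\ge1$ and $\varphi\in C_c^\infty(0,\infty)$
\begin{equation}\label{eq:kuz}
\sum_{c\ge1}\frac{S(n,\pm j;c)}{c}\,\varphi\Big(\frac{4\pi\sqrt{nj}}{c}\Big)=\int\lambda_\varpi(n)\lambda_\varpi(j)\int_0^\infty\varphi(x)B^\pm_\varpi(x)\frac{dx}{x}\,d\varpi .
\end{equation}
The positive measure $d\varpi$ gives mass $O(y^2)$ to the set $\{|\nu_\varpi|\le y\}$ for $y\ge1$. The kernel $B_\varpi^+$ is a linear combination of $J_{\pm\nu_\varpi}$, and $B^-_\varpi$ is a multiple of $K_{\nu_\varpi}$. Therefore
\begin{equation}\label{eq:ode}
\Big(x\frac d{dx}\Big)^2B^\pm_\varpi(x)=(\nu_\varpi^2\mp x^2)B^\pm_\varpi(x).
\end{equation}
By \cite[Lemma 7.1]{DI}, for tame $\varphi$ and uniformly in $\varpi$ and $Y>0$,
\begin{equation}\label{eq:transform}
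\int_0^\infty\varphi(\xi)B_\varpi^\pm(Y\xi)\frac{d\xi}{\xi}\ll1+|\log Y| .
\end{equation}

We need two more estimates, both uniform in $\varpi$:
\begin{align}
\sum_{n\le N}\lambda_\varpi(n)^2&\ll N^{1+\ve}(1+|\nu_\varpi|)^\ve,\label{eq:rs}\\
L_\varpi(\hf+it)&\ll(1+|t|+|\nu_\varpi|)^{1/3+\ve}.\label{eq:weyl}
\end{align}
The first is due to Iwaniec \cite{Iw} for Maass forms. In the other cases it follows from $|\lambda_\varpi(n)|\le\tau(n)$, which is Deligne's bound for holomorphic forms. The second is the theorem of Jutila and Motohashi \cite{JM} for cusp forms, and follows from $\zeta(\hf+it)\ll(1+|t|)^{1/6+\ve}$ for Eisenstein series.

\subsection{A mean value estimate}

\begin{lemma}\label{l:kloost}
Let $N,L,C,U,\Theta\ge1$ satisfy
$$
N\le\Theta U^2,\qquad L\le\Theta U,\qquad NL\le\Theta C^2,
$$
and let $\omega$ be tame on $(0,\infty)^3$. Then
$$
\int\limits_{U\le1+|v|\le2U}\Big|\sum_{n,j,c}\frac{\tau(n)S(n,\pm j;c)}{c\sqrt{nj}}\Big(\frac jn\Big)^{iv}\omega\Big(\frac nN,\frac jL,\frac cC\Big)\Big|\,dv\ll\Theta^{7}\,U^{4/3+\ve}\log(2C).
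$$
\end{lemma}

\begin{proof}
Put $Y:=4\pi\sqrt{NL}/C$, so that $1/C\le Y\le4\pi\sqrt\Theta$. By \eqref{eq:kuz} the sum inside the absolute value equals
\begin{equation}\label{eq:spectral}
\int\sum_{n,j}\frac{\tau(n)\lambda_\varpi(n)\lambda_\varpi(j)}{\sqrt{nj}}\Big(\frac jn\Big)^{iv}\Phi_\varpi\Big(\frac nN,\frac jL\Big)\,d\varpi,
\end{equation}
where
$$
\Phi_\varpi(x,y):=\int_0^\infty\omega\Big(x,y,\frac{\sqrt{xy}}{\xi}\Big)B^\pm_\varpi(Y\xi)\frac{d\xi}\xi .
$$
In view of \eqref{eq:ode}, multiplying this integral by $\nu_\varpi^2$ has the same effect as applying the operator $(\xi\partial_\xi)^2\pm Y^2\xi^2$ to the first factor of the integrand. For $|\nu_\varpi|\ge1$ we do this three times. By \eqref{eq:transform}, the functions $\Phi_\varpi/\alpha_\varpi$ then form a tame family, where
$$
\alpha_\varpi:=\Theta^{4}\log(2C)\,(1+|\nu_\varpi|)^{-6}.
$$

In \eqref{eq:spectral} we insert \eqref{eq:hecke} and the dyadic factors $\eta(a/N_1)\eta(b/N_2)$. Only terms with $l^2N_1N_2\ll N$ and $j\ll L$ occur, and by symmetry we may assume $N_2\le N_1$. Write
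$$
\Lambda_{y}(t):=\sum_a\lambda_\varpi(a)a^{-1/2+it}\eta(a/y),\qquad\Lambda^*(t):=\sum_{j\ll L}\lambda_\varpi(j)j^{-1/2+it}.
$$
After Mellin inversion of $\Phi_\varpi$, the sum over $n$ and $j$ in \eqref{eq:spectral} is
\begin{equation}\label{eq:triple}
\ll\alpha_\varpi\log(2N)\sum_{\substack{N_2\le N_1\\N_1N_2\ll N}}\iint\frac{|\Lambda_{N_1}(r-v)\Lambda_{N_2}(r-v)\Lambda^*(r'+v)|}{(1+|r|)^3(1+|r'|)^3}\,dr\,dr'.
\end{equation}

We bound $\Lambda_{N_1}$ pointwise. With $\widetilde\eta$ the Mellin transform of $\eta$,
$$
\Lambda_{N_1}(t)=\frac1{2\pi i}\int_{(1)}L_\varpi(\hf-it+s)N_1^s\,\widetilde\eta(s)\,ds .
$$
We move the contour to $\Re s=0$ and use \eqref{eq:weyl}. For Eisenstein series we cross poles at $s=\hf+i(t\pm\kappa)$. We estimate their contribution on small circles around them, taking a single circle if $|\kappa|$ is small. This gives
$$
\Lambda_{N_1}(t)\ll(1+|t|+|\nu_\varpi|)^{1/3+\ve}+\frac{N_1^{1/2+\ve}(1+|\nu_\varpi|)^2}{1+|t|}.
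$$
Now $N_1\ll\Theta U^2$ and $U\le1+|v|\le(1+|r|)(1+|r-v|)$, so
$$
\Lambda_{N_1}(r-v)\ll\Theta\,U^{1/3+\ve}(1+|\nu_\varpi|)^2(1+|r|).
$$

The other two polynomials have lengths $O(\sqrt\Theta\,U)$ and $O(\Theta U)$. By Cauchy's inequality, \eqref{eq:mvt} and \eqref{eq:rs},
$$
\int_{-2U}^{2U}|\Lambda_{N_2}(r-v)\Lambda^*(r'+v)|\,dv\ll\Theta\,U^{1+\ve}(1+|\nu_\varpi|)^\ve .
$$
Hence the integral of \eqref{eq:triple} over our range of $v$ is $\ll\alpha_\varpi\Theta^3U^{4/3+\ve}(1+|\nu_\varpi|)^{3}$. Since $\int(1+|\nu_\varpi|)^{-3}d\varpi$ converges, the lemma follows.
\end{proof}

\subsection{A twisted divisor sum}

\begin{proposition}\label{p:divisor}
Let $\hf\le D\le X$, $1\le C\le6D$ and $M:=X^2C/D$. Let $W$ be tame on $(0,\infty)^3$. For real $v$ define
\begin{align*}
\Sigma(v)&:=\sum_{(c,d)=1}\ \sum_{m}\tau(m)e\Big(-\frac{md}c\Big)\Big(\frac m{cd}\Big)^{iv}W\Big(\frac mM,\frac cC,\frac dD\Big),\\
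\Sigma_0(v)&:=\sum_{(c,d)=1}\frac1c\int_0^\infty\Big(\log\frac m{c^2}+2\gamma\Big)\Big(\frac m{cd}\Big)^{iv}W\Big(\frac mM,\frac cC,\frac dD\Big)\,dm .
\end{align*}
Then for fixed $0<\de<1/10$ and $1\le U\le X^{2/3+\de}$ we have
$$
\int_{-U}^U|\Sigma(v)-\Sigma_0(v)|\,dv\ll C\,X^{1+40\de}\,U^{4/3}.
$$
\end{proposition}

\begin{proof}
It suffices to prove the bound for the range $U\le1+|v|\le2U$. Let $\widetilde W(s,y,z)$ be the Mellin transform of $W$ in the first and third variables. It is entire in $s$ and $z$. In vertical strips it decays faster than any power of $|s|+|z|$, and so do its derivatives in $y$. We have
$$
\Sigma(v)=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}M^sD^z\sum_{(c,d)=1}\frac{\widetilde W(s,c/C,z)}{c^{iv}d^{z+iv}}\sum_m\frac{\tau(m)e(-md/c)}{m^{s-iv}}\,ds\,dz .
$$
Move the $s$-contour to $\Re s=-\de$. By Lemma \ref{l:fe}(i), the pole at $s=1+iv$ contributes exactly $\Sigma_0(v)$. On the new line we insert the functional equation, whose sum over $n$ converges absolutely. Then we move the $z$-contour to $\Re z=-\de$ and apply Lemma \ref{l:fe}(ii).

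The pole at $z=1-iv$ carries the factor $\widetilde W(s,c/C,1-iv)$, which absorbs the growth of $G_\pm(s-iv)$. Since $|S(n,0;c)|\le(n,c)$, this pole contributes
$$
\ll D\sum_{c\ll C}c^{2\de}\sum_{n\ge1}\frac{\tau(n)(n,c)}{n^{1+\de}}\ll DC^{1+3\de}\ll CX^{1+3\de},
$$
which is acceptable.

In the remaining terms the powers of $c$ combine to $c^{-iv}c^{1-2(s-iv)}c^{-z-iv}=c^{1-2s-z}$, which does not depend on $v$. Thus we are left with a sum, over four choices of signs and over dyadic $N$ and $L$, of the expressions
\begin{multline}\label{eq:dual}
\frac1{(2\pi i)^2}\iint M^sD^zG_\pm(s-iv)G^*_\pm(z+iv)\sum_{n,j}\tau(n)n^{s-iv-1}j^{z+iv-1}\eta\Big(\frac nN\Big)\eta\Big(\frac jL\Big)\\
\times\sum_cS(\pm n,\pm j;c)\,c^{1-2s-z}\,\widetilde W(s,c/C,z)\,ds\,dz .
\end{multline}
All sums here are finite, so the contours may be moved freely in $\Re s<1$, $\Re z<1$. Taking $(\Re s,\Re z)=(-B,-1)$ or $(-1,-B)$ and using \eqref{eq:G}, we see that \eqref{eq:dual} is
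$$
\ll_BX^{O(1)}\log(2N)\min\Big\{\frac1L\Big(\frac{U^2C^2}{MN}\Big)^B,\ \frac1N\Big(\frac{UC}{DL}\Big)^B\Big\},
$$
where the exponent $O(1)$ does not depend on $B$. Up to a negligible total error we may therefore keep only the $O(\log^2X)$ pairs with
$$
N\le X^\de U^2C^2/M,\qquad L\le X^\de UC/D .
$$
For these pairs $N\le6X^\de U^2$, $L\le6X^\de U$, and $NL/C^2\le X^{2\de}U^3/X^2\le X^{5\de}$.

Now take $\Re s=\Re z=\hf$. The factors $G_\pm$ and $G_\pm^*$ are bounded there, and
$$
|M^sD^zC^{2-2s-z}|=\sqrt{MDC}=XC .
$$
After we remove $M^sD^zC^{2-2s-z}$ and a factor of modulus one, the sum over $n,j,c$ is that of Lemma \ref{l:kloost}, with
$$
\omega(x_1,x_2,y)=\eta(x_1)\eta(x_2)\,x_1^{s-1/2}x_2^{z-1/2}y^{2-2s-z}\,\widetilde W(s,y,z).
$$
Here we used $S(-n,j;c)=S(n,-j;c)$. The functions $|sz|^2\omega$ form a tame family. We apply Lemma \ref{l:kloost} with $\Theta=6X^{5\de}$, integrate over $s$ and $z$, and sum over $N$ and $L$. This gives the assertion.
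\end{proof}

\section{Oscillation of $F_3$, Part I\\ The weighted integral and its upper estimates}\label{sec:upper}

From now on $10\le H\le T^{1/3}$. For a real, even, smooth function $k$ supported in $[-1,1]$ put
$$
K(u):=\frac1{2\pi}\int_\RR k(y)e^{iuy}dy,\qquad d\mu_k(u):=K\Big(\frac uH\Big)\frac{du}H,\qquad\psi_k(t):=\int_\RR Z(t+u)\,d\mu_k(u).
$$
Then $K$ is a real Schwartz function, and $\psi_k$ is real. Moreover,
\begin{equation}\label{eq:fourier}
\int e^{-iuy}d\mu_k(u)=k(Hy),\qquad\int u^2e^{-iuy}d\mu_k(u)=-H^2k''(Hy).
\end{equation}
For integrands of polynomial growth, the range $|u|>HT^\ve$ is negligible. In particular, \eqref{eq:fourth} and Minkowski's inequality give
\begin{equation}\label{eq:psi4}
\int_T^{2T}\psi_k(t)^4dt\ll T^{1+\ve}.
\end{equation}

We fix such a function $k_0\ge0$, equal to $1$ on $[-\hf,\hf]$. We also fix a smooth $w$ with $0\le w\le1$, supported in $[\frac54,\frac74]$ and equal to $1$ on $[1.4,1.6]$. Our weighted integral is
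\begin{equation}\label{eq:J}
J:=\int_\RR\frac{\Delta(t)}{H}\,\psi_{k_0}(t)\,w\Big(\frac tT\Big)dt,\qquad\text{where}\quad\Delta(t):=F_3\Big(t+\frac H2\Big)-F_3\Big(t-\frac H2\Big).
\end{equation}
Both theorems will be deduced from the following statement.

\begin{theorem}\label{th:J}
For all sufficiently large $T$ and uniformly for $10\le H\le T^{1/3}$ we have $J\gg(T/H)\log^3T$.
\end{theorem}

{\bf A preview of the argument.} In this section we bound $J$ from above in terms of $\Delta$. For $H=T^{1/3}$ the function $\psi_{k_0}$ lives on a small part of $[T,2T]$, so its $L^1$ norm is unusually small. In the next section we prove Theorem \ref{th:J}. We turn $J$ into the divisor sums of Proposition \ref{p:divisor}, and their main terms turn out to be nonnegative.

\begin{lemma}\label{l:psi}
For $T\le t\le2T$, with $y_d:=H\log(d/X_t)$,
\begin{equation}\label{eq:psi}
\psi_k(t)=e^{i\vt(t)}\sum_dd^{-1/2-it}\Big(k(y_d)-\frac{iH^2}{4t}k''(y_d)\Big)+E(t),
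\end{equation}
where $\int_T^{2T}|E(t)|^4dt\ll T^{-1+\ve}$.
\end{lemma}

\begin{proof}
For $|u|\le HT^\ve$, formulae \eqref{eq:taylor} and \eqref{eq:long} give
$$
Z(t+u)=e^{i\vt(t)}\Big(1+\frac{iu^2}{4t}\Big)\sum_{d\le T}d^{-1/2-it}\Big(\frac{X_t}d\Big)^{iu}+O\Big(\frac{1+|Z(t+u)|}{\sqrt T}\Big).
$$
We integrate against $\mu_k$, using \eqref{eq:fourier} for the main term and \eqref{eq:fourth} for the error.
\end{proof}

\begin{lemma}\label{l:norms}
We have $\int\psi_k(t)^2w(t/T)\,dt\ll T/H$. If $H=T^{1/3}$, then also
$$
\int_T^{2T}|\psi_k(t)|\,dt\ll T^{3/4}.
$$
\end{lemma}

\begin{proof}
By H\"older's inequality $\int_T^{2T}|E|^2\ll T^\ve$ and $\int_T^{2T}|E|\ll T^{1/2+\ve}$. So we need only consider the sum in \eqref{eq:psi}.

In this sum $d\asymp X$. For fixed $d$ the bracket is supported on a $t$-interval of length $O(T/H)$, and its $l$-th derivative in $t$ is $O((H/T)^l)$. Expand the square of the modulus of the sum. For $d\ne d'$ we have $|\log(d/d')|\gg1/X$, so each integration by parts gains a factor $HX/T\le T^{-1/6}$. These terms are negligible. The terms with $d=d'$ give $\ll\sum_{d\asymp X}d^{-1}T/H\ll T/H$.

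Now let $H=T^{1/3}$ and $Q:=X/H$, so that $Q^3\asymp X$. Write $x:=X_t$ and $d=x+y$. Only $y\ll Q$ occurs. Put
$$
\rho(y):=x^2\log\Big(1+\frac yx\Big)-xy+\frac{y^2}2,\qquad\text{so that}\quad\rho'(y)=\frac{y^2}{x+y}.
$$
Since $t=2\pi x^2$ and $e(d^2/2)=e(d/2)$, we have
$$
d^{-it}=x^{-it}e\Big(-xy+\frac{y^2}2-\rho(y)\Big)=x^{-it}\,e\Big(\frac{3x^2}2\Big)\,e\Big(d\big(\hf-2x\big)\Big)\,e(-\rho(y)).
$$
As $Q^3\asymp x$, all derivatives of $\xi\mapsto\rho(Q\xi)$ are bounded for $\xi\ll1$. The modulus of the sum in \eqref{eq:psi} is therefore
$$
X^{-1/2}\Big|\sum_d\varphi_t\Big(\frac{d-x}Q\Big)e\Big(d\big(\hf-2x\big)\Big)\Big|,
$$
where the smooth functions $\varphi_t$ have uniformly bounded supports and derivatives. By Poisson summation this is, for any $B\ge2$,
\begin{equation}\label{eq:spikes}
\ll_B X^{-1/2}\,Q\,\big(1+Q\,\|2x-\hf\|\big)^{-B}.
\end{equation}
The integral of \eqref{eq:spikes} over an $x$-interval of length one is $O(X^{-1/2})$. Since $dt=4\pi x\,dx$, its integral over $T\le t\le2T$ is $\ll X^{3/2}\ll T^{3/4}$.
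\end{proof}

From Lemma \ref{l:norms} and \eqref{eq:J} we obtain the two upper estimates
\begin{align}
J^2&\ll\frac T{H^3}\int_{5T/4}^{7T/4}\Delta(t)^2dt&&(10\le H\le T^{1/3}),\label{eq:upper2}\\
|J|&\ll\frac{T^{3/4}}H\max_{5T/4\le t\le7T/4}|\Delta(t)|&&(H=T^{1/3}).\label{eq:upper1}
\end{align}

\section{Oscillation of $F_3$, Part II\\ Lower estimate by twisted divisor sums}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{th:J}]
Put $k(y):=k_0(y)\sin(y/2)/(y/2)$. Then $k\ge0$, and $\psi_k(t)$ is the mean of $\psi_{k_0}(t+h)$ over $|h|\le H/2$. We change the order of integration in \eqref{eq:J} and use $w((t+h)/T)=w(t/T)+O(H/T)$. By \eqref{eq:fourth} and \eqref{eq:psi4} this gives
\begin{equation}\label{eq:Jfirst}
J=\int_\RR Z(t)^3\psi_k(t)\,w\Big(\frac tT\Big)dt+O(HT^\ve).
\end{equation}

\medskip\noindent
\emph{Opening two of the four factors.} For $y\ge1/(2X)$ we have $V(y)=V(y)V(1/(4Xy))$. As a function of $\log y$, this product has bounded derivatives and a support of length $O(\log T)$. Hence
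\begin{equation}\label{eq:beta}
V(y)=\int_\RR\beta(r)y^{ir}dr\quad\Big(y\ge\frac1{2X}\Big),\qquad\beta(r)\ll_B\frac{\log T}{(1+|r|)^B}.
\end{equation}
For $T\le t\le2T$ the sum over $c$ in \eqref{eq:afe} therefore equals $\int\beta(r)X_t^{-ir}P(t+r)\,dr$. By \eqref{eq:fourth} its fourth moment is $O(T^{1+\ve})$.

In \eqref{eq:Jfirst} we replace one factor $Z(t)$ by \eqref{eq:afe}. The other factors are real, so the real part can be taken outside the integral. Then we insert \eqref{eq:psi}, in which only $d\le3X$ occur. By H\"older's inequality both steps cost $O(T^{1/2+\ve})$. Using $Z(t)^2=e^{2i\vt(t)}\zeta(\hf+it)^2$ and \eqref{eq:fourier}, we arrive at
\begin{equation}\label{eq:J0}
J=2\Re\,\mathcal J(I_0)+O(T^{1/2+\ve}),
\end{equation}
where
$$
\mathcal J(I):=\iiint\zeta(\hf+it)^2P(t+r)P(-t-u)\,I(t,u,r)\,dt\,\beta(r)\,dr\,d\mu_k(u)
$$
and
$$
I_0(t,u,r):=e^{2i\vt(t)}w\Big(\frac tT\Big)\Big(1+\frac{iu^2}{4t}\Big)X_t^{i(u-r)} .
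$$

\medskip\noindent
\emph{Passage to a divisor sum.} Write $v:=(u-r)/2$ and define
$$
I_1(t,u,r):=\int_0^\infty e(-x)\,w\Big(\frac x{X^2}\Big)\Big(1+\frac{iu^2}{16\pi x}\Big)x^{-1/2+i(t+v)}dx .
$$
In both $\mathcal J(I_0)$ and $\mathcal J(I_1)$ the integral over $t$ is bounded by a fixed power of $T+|u|+|r|$; for $I_1$ this follows from Lemma \ref{l:stat}. So only $|u|\le HT^\ve$ and $|r|\le T^\ve$ matter. In this range the values $t\notin[T,2T]$ are negligible, again by Lemma \ref{l:stat}. For $t\in[T,2T]$ that lemma and \eqref{eq:taylor} give
$$
I_1=e^{2i\vt(t)}X_t^{2iv}\,w\Big(\frac tT\Big)\Big(1+\frac{iv^2}{2t}+\frac{iu^2}{8t}\Big)+O(T^{-1/2})=I_0+O(T^{-1/2}).
$$
H\"older's inequality and \eqref{eq:fourth} now yield
\begin{equation}\label{eq:J01}
\mathcal J(I_0)=\mathcal J(I_1)+O(T^{1/2+\ve}).
\end{equation}

For integers $c,d\ge1$ put
\begin{align}
f_{c,d}(x)&:=w\Big(\frac x{X^2}\Big)V\Big(\frac c{\sqrt x}\Big)\int\Big(1+\frac{iu^2}{16\pi x}\Big)\Big(\frac{\sqrt x}d\Big)^{iu}d\mu_k(u)\label{eq:f1}\\
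&\phantom{:}=w\Big(\frac x{X^2}\Big)V\Big(\frac c{\sqrt x}\Big)\Big(k(y)-\frac{iH^2}{16\pi x}k''(y)\Big),\qquad y=H\log\frac d{\sqrt x}.\label{eq:f2}
\end{align}
This function vanishes identically unless $c\le3X$ and $X\le d\le\frac32X$. Let
$$
\mathcal F_{c,d}(s):=\int_0^\infty e(-x)f_{c,d}(x)x^{s-1}dx .
$$
It is entire and decays rapidly in vertical strips. Expanding the two factors $P$ and using \eqref{eq:beta}, we find
$$
\mathcal J(I_1)=2\pi\sum_{c,d}\frac1c\cdot\frac1{2\pi i}\int_{(1/2)}\zeta(s)^2\Big(\frac dc\Big)^{-s}\mathcal F_{c,d}(s)\,ds .
$$
We move the contour to $\Re s=2$. Since $f_{c,d}^{(l)}(x)\ll(H/T)^l$, repeated integration by parts shows that $\mathcal F_{c,d}(1)$ and $\mathcal F'_{c,d}(1)$ are negligible. Hence so is the residue at $s=1$. Mellin inversion gives
\begin{equation}\label{eq:divsum}
\mathcal J(I_1)=2\pi\sum_{c,d}\frac1c\sum_m\tau(m)e\Big(-\frac{md}c\Big)f_{c,d}\Big(\frac{md}c\Big)+O(1).
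\end{equation}

\medskip\noindent
\emph{Application of Proposition \ref{p:divisor}.} In \eqref{eq:divsum} replace $c,d$ by $gc,gd$ with $(c,d)=1$, and insert the dyadic factors $\eta(c/C)$. Put $D:=X/g$ and $M:=X^2C/D$. Only $g\le2X$ and $C\le6D$ contribute. Take a smooth $w_1$, supported in $[\hf,2]$ and equal to $1$ on $[1,\frac32]$, and define
$$
W_0(x,y,z):=\frac{\eta(y)}y\,w_1(z)\,w\Big(\frac{xz}y\Big)V\Big(\frac CD\,\frac{y^{3/2}}{\sqrt{xz}}\Big),\qquad W_1(x,y,z):=\frac y{xz}W_0(x,y,z).
$$
As $C/D\le6$, these functions form a tame family. By \eqref{eq:f1}, for every real $m>0$,
$$
\frac{\eta(c/C)}{gc}f_{gc,gd}\Big(\frac{md}c\Big)=\frac1{gC}\int g^{-iu}\Big(\frac m{cd}\Big)^{iu/2}\Big(W_0+\frac{iu^2}{8T}W_1\Big)\Big(\frac mM,\frac cC,\frac dD\Big)\,d\mu_k(u).
$$
Thus \eqref{eq:divsum} is built from the sums $\Sigma(u/2)$ of Proposition \ref{p:divisor}, formed with $W_0$ and $W_1$. We replace each of them by $\Sigma_0(u/2)$. The range $|u|>HT^\ve$ is negligible, and in the remaining range $u^2/T\ll1$. Since $H\ll X^{2/3}$, the proposition applies, and the total error is
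$$
\ll\sum_{g\le2X}\ \sum_{\substack{C\le6X\\ \rm dyadic}}\frac1{gC}\cdot\frac1H\cdot CX^{1+\ve}H^{4/3}\ll T^{1/2+\ve}H^{1/3}.
$$
In the main terms we undo the decomposition, substitute $x=md/c$, and return to the original variables $c$ and $d$. By \eqref{eq:J0}, \eqref{eq:J01} and \eqref{eq:divsum} we obtain
\begin{equation}\label{eq:asym}
J=4\pi\sum_{c,d}\frac{(c,d)}{cd}\int_0^\infty\Big(\log\frac{x(c,d)^2}{cd}+2\gamma\Big)\Re f_{c,d}(x)\,dx+O\big(T^{1/2+\ve}H^{1/3}\big).
\end{equation}
The main term has the shape known from the work of Balasubramanian, Conrey and Heath-Brown \cite{BCH}. The error term is $o(T/H)$, because $H^{4/3}\le T^{4/9}$.

\medskip\noindent
\emph{The main term.} By \eqref{eq:f2},
$$
\Re f_{c,d}(x)=w\Big(\frac x{X^2}\Big)V\Big(\frac c{\sqrt x}\Big)k\Big(H\log\frac d{\sqrt x}\Big)\ge0 .
$$
On the support of this function $cd\le2e^{1/10}x$, and $2\gamma>\log2+\frac1{10}$. So every integrand in \eqref{eq:asym} is nonnegative, and we may discard terms at will. We keep those with $c=gc'$, $d=gd'$, $(c',d')=1$ and
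$$
g\le X^{1/3},\qquad c'\le X^{1/3},\qquad1.2X\le d\le1.25X,\qquad\Big|H\log\frac d{\sqrt x}\Big|\le\frac1{10}.
$$
Here $x$ runs over an interval of length $\gg T/H$. On it the factors $w$ and $V$ equal $1$, the factor $k$ is at least $\hf$, and the logarithm in \eqref{eq:asym} is $\gg\log X$. The variable $d'$ runs over an interval of length $X/(20g)\ge2c'$, so the sum of $1/d'$ is $\gg\phi(c')/c'$, where $\phi$ is Euler's function. The main term is therefore
$$
\gg\frac TH\log X\sum_{g\le X^{1/3}}\frac1g\sum_{c'\le X^{1/3}}\frac{\phi(c')}{c'^2}\gg\frac TH\log^3T .
$$
This proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{th:omega} and \ref{th:variance}}\label{sec:proofs}

Take $H=T^{1/3}$. Theorem \ref{th:J} and \eqref{eq:upper1} give
$$
\max_{5T/4\le t\le7T/4}|\Delta(t)|\gg\frac H{T^{3/4}}\cdot\frac TH\log^3T=T^{1/4}\log^3T .
$$
The interval $[t-H/2,t+H/2]$ lies in $[T,2T]$, and at one of its endpoints $|F_3|\ge|\Delta(t)|/2$. This proves Theorem \ref{th:omega}.

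For $10\le H\le T^{1/3}$, Theorem \ref{th:J} and \eqref{eq:upper2} give
$$
\int_{5T/4}^{7T/4}\Delta(t)^2dt\gg\frac{H^3}T\cdot\frac{T^2}{H^2}\log^6T=HT\log^6T .
$$
After a translation by $H/2$ this proves Theorem \ref{th:variance}. \qed

\section{Concluding remarks}\label{sec:conclusion}

The proof also locates the large increments. Let $H=T^{1/3}$ and fix $\de>0$. By \eqref{eq:spikes} and the bound for $E$ in Lemma \ref{l:psi}, the set of $t$ with $\|2X_t-\hf\|>T^{-1/6+\de}$ contributes only $O(T^{1/2+\ve})$ to $J$. So the interval in Theorem \ref{th:omega} can be chosen within distance $O(T^{1/3+\de})$ of one of the points $2\pi(n\pm\frac14)^2$, where $F_1$ has its steps.

The length $H=T^{1/3}$ enters twice. At this length the test function concentrates near those points, and the Bessel functions in Lemma \ref{l:kloost} begin to oscillate. It is also the reason why \eqref{eq:weyl} is needed. The convexity bound would give the error $T^{1/2+\ve}H^{1/2}$ in \eqref{eq:asym}, which just fails for $H=T^{1/3}$.

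To reach an exponent above $1/4$ one would presumably have to control $Z^3$ on much longer intervals. For $F_5$, the same approach would require an asymptotic formula for a shifted sixth moment. We have not been able to do either.

\begin{thebibliography}{99}

\bibitem{BCH} R.~Balasubramanian, J.~B.~Conrey and D.~R.~Heath-Brown, Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial, \emph{J. Reine Angew. Math.} {\bf 357} (1985), 161--181.

\bibitem{BCR} S.~Bettin, V.~Chandee and M.~Radziwi\l\l, The mean square of the product of the Riemann zeta-function with Dirichlet polynomials, \emph{J. Reine Angew. Math.} {\bf 729} (2017), 51--79.

\bibitem{BS} A.~Bondarenko and K.~Seip, Large greatest common divisor sums and extreme values of the Riemann zeta function, \emph{Duke Math. J.} {\bf 166} (2017), 1685--1701.

\bibitem{DI} J.-M.~Deshouillers and H.~Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, \emph{Invent. Math.} {\bf 70} (1982), 219--288.

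\bibitem{Good} A.~Good, Ein $\Omega$-Resultat f\"ur das quadratische Mittel der Riemannschen Zetafunktion auf der kritischen Linie, \emph{Invent. Math.} {\bf 41} (1977), 233--251.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Iv1} A.~Ivi\'c, On the integral of Hardy's function, \emph{Arch. Math.} {\bf 83} (2004), 41--47.

\bibitem{Iv2} A.~Ivi\'c, On some problems involving Hardy's function, \emph{Cent. Eur. J. Math.} {\bf 8} (2010), 1029--1040.

\bibitem{IvBook} A.~Ivi\'c, \emph{The Theory of Hardy's $Z$-Function}, Cambridge University Press, 2013.

\bibitem{Iw} H.~Iwaniec, The spectral growth of automorphic $L$-functions, \emph{J. Reine Angew. Math.} {\bf 428} (1992), 139--159.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{JuBook} M.~Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata Institute of Fundamental Research, 1987.

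\bibitem{Ju1} M.~Jutila, Atkinson's formula for Hardy's function, \emph{J. Number Theory} {\bf 129} (2009), 2853--2878.

\bibitem{Ju2} M.~Jutila, An asymptotic formula for the primitive of Hardy's function, \emph{Ark. Mat.} {\bf 49} (2011), 97--107.

\bibitem{JM} M.~Jutila and Y.~Motohashi, Uniform bound for Hecke $L$-functions, \emph{Acta Math.} {\bf 195} (2005), 61--115.

\bibitem{Kor} M.~A.~Korolev, On the integral of Hardy's function $Z(t)$, \emph{Izv. Math.} {\bf 72} (2008), 429--478.

\bibitem{Mot} Y.~Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge University Press, 1997.

\bibitem{RS} Z.~Rudnick and K.~Soundararajan, Lower bounds for moments of $L$-functions, \emph{Proc. Natl. Acad. Sci. USA} {\bf 102} (2005), 6837--6838.

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.~R.~Heath-Brown, Oxford University Press, 1986.

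\end{thebibliography}

\end{document}
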